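\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Prescribed oscillations for a singularly perturbed Nagumo-type equation: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
\epsilon^2u''+u(1-u)(u-a(s))=0,
\]
where $a$ alternates between two constants $a_-<1/2<a_+$. Boscaggin, Dambrosio and Papini stated that, for small $\epsilon$, it has chaotic, heteroclinic and homoclinic solutions with prescribed numbers of turns in given intervals. We show that this statement is true if and only if the homoclinic loops of the two autonomous equations cross. When they do, we prove it in full by one application of the Poincar\'e--Miranda theorem, with the energy levels as unknowns. When they do not, the same argument works under a condition on the lengths of the intervals, which is necessary up to a constant factor.
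\end{abstract}

\noindent{\footnotesize\textbf{AMS Subject Classification.} 34C25; 34C28; 34C37.}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\epsilon^2u''+u(1-u)(u-a(s))=0,
\end{equation}
where $\epsilon>0$ is small and $a$ is the step function
\[
a(s)=a_-\ \text{ on }[s_{2k},s_{2k+1}),\qquad a(s)=a_+\ \text{ on }[s_{2k+1},s_{2k+2}),\qquad k\in\Z .
\]
We always assume that
\begin{equation}\label{hyp}
0<a_-<\tfrac12<a_+<1,\qquad s_{k+1}-s_k\ge\delta>0\quad\text{for all }k .
\end{equation}
Solutions are of class $C^1$, take values in $(0,1)$, and satisfy \eqref{eq} away from the points $s_k$.

\medbreak
For smooth $a$, Angenent, Mallet-Paret and Peletier \cite{AMP} constructed solutions with transition layers near the zeros of $a-1/2$. The stepwise case was taken up by Boscaggin, Dambrosio and Papini \cite{BDP}. Their main theorem, \cite[Theorem 4.2]{BDP}, asserts that under \eqref{hyp} and for $\epsilon<\epsilon^*(M)$ one can prescribe any number between $1$ and $M$ of turns of $(u,u')$ in every third interval $[s_k,s_{k+1}]$, and that periodic data give periodic solutions. Theorems 4.3 and 4.4 of that paper add heteroclinic and homoclinic solutions. The arguments rest on the Stretching Along Paths method \cite{PZ} and on Wa\.zewski's method. (We quote the arXiv version of \cite{BDP} throughout, and have not compared it with the journal text.)

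\medbreak
Our aim is to give a simpler proof. It must be said at once that \emph{the theorem is false in the generality in which it is stated}, so that no proof can cover all of \eqref{hyp}. For instance, if $a_-=0.3$, $a_+=0.7$, $s_k=k$ and $\epsilon$ is small, then no solution makes two turns in any interval $[k,k+1]$.

We determine exactly when the theorem holds. For $a\equiv a_-$ the equation has a loop homoclinic to $(0,0)$, which meets the horizontal axis at a point $z_-$. For $a\equiv a_+$ it has a loop homoclinic to $(1,0)$, which meets the axis at a point $z_+$. The loops cross when
\begin{equation}\label{L}
z_+<z_- . \tag{L}
\end{equation}
If \eqref{L} holds, we prove all three theorems of \cite{BDP} with no further hypothesis. If \eqref{L} fails, all three are false. Their conclusions then remain true when the intervals carrying the turns are long compared with their neighbours, and this requirement is necessary up to a constant factor.

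\medbreak
The proof is as follows. On each interval a solution runs along a level curve of the energy. We take the levels as unknowns. Two consecutive levels determine the point where the solution changes curve, so it only remains to make the time $T_k$ spent on the $k$-th curve equal to the length of the $k$-th interval. Now $T_k$ is too large when the $k$-th level is extremely close to that of a saddle, and too small when it is only moderately close, whatever the other levels are. These are the sign conditions of the Poincar\'e--Miranda theorem. Chaotic, periodic, heteroclinic and homoclinic solutions all come from this one step. No Poincar\'e maps, path stretching or invariant manifolds are needed.

Several ingredients come from earlier work. Energy levels are used as parameters, with the interval lengths as functions of them, in the study of pinned fronts by Knight, Derks, Doelman and Susanto \cite{KDDS,KD}. The Poincar\'e--Miranda theorem on a countable product is used to obtain symbolic dynamics by Baranzini and Terracini \cite{BT}. The geometry under \eqref{L} is that of linked twist maps \cite{MRZ} (see also \cite{CY}), and \cite[Remarks 3.3 and 4.6]{BDP} point out that it yields chaotic solutions. The six-step itinerary which we follow without \eqref{L} is the one devised in \cite{BDP}. No result of these papers is used below.

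\medbreak
Section \ref{s2} contains a time estimate for the autonomous equation. Section \ref{s3} shows how to join arcs of orbits into solutions. The main results are stated and proved in Section \ref{s4}, and the Appendix contains the fixed point argument.

\section{The autonomous case}\label{s2}

Throughout, $c$, $C$ and the constants implicit in $\asymp$ and $O(1)$ are positive and depend only on $a_\pm$. The number $\eta\in(0,1/2)$ is taken small in terms of these constants.

For $b\in\{a_-,a_+,1-a_-,1-a_+\}$ we consider
\begin{equation}\label{aut}
w''=w(1-w)(b-w),\qquad 0<w<1 .
\end{equation}
Each solution has a \emph{level} $h\in\R$, defined by
\[
\tfrac12(w')^2=U_b(w)-h,\qquad U_b(w)=\tfrac b2w^2-\tfrac{1+b}3w^3+\tfrac14w^4 .
\]
The function $U_b$ increases on $[0,b]$, where $U_b(w)\asymp w^2$, and then decreases to $U_b(1)=(2b-1)/12$. Consequently, two points of a level curve in the same open half-plane, $w'>0$ or $w'<0$, are joined by an arc on which $w$ is monotone. Also $U_b(w)\le bw^2/2$, so that
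\begin{equation}\label{speed}
|w'|\le\sqrt b\,w\qquad\text{if }h\ge0 .
\end{equation}
For $|h|\le\eta$ the level curves are as follows.
\begin{itemize}
\item[-] If $b<1/2$, then $U_b$ has a unique zero $z(b)\in(b,1)$, and level $0$ is the homoclinic loop. For $h>0$ the curve is a closed orbit around $(b,0)$, with turning points at some $p(h)\asymp\sqrt h$ and near $z(b)$. For $h<0$ it is an arc surrounding the loop, with one turning point, near $z(b)$.
\item[-] If $b>1/2$, then $U_b>0$ on $(0,1]$. For $h>0$ the curve is an arc which comes from $w=1$, turns at some $p(h)\asymp\sqrt h$, and returns to $w=1$.
\end{itemize}
The substitution $w\mapsto1-w$ changes $b$ into $1-b$, and
\begin{equation}\label{sym}
U_{1-b}(1-w)=U_b(w)-U_b(1).
\end{equation}
Thus $z_-=z(a_-)$ and $z_+=1-z(1-a_+)<a_+$. We write $U_\pm=U_{a_\pm}$ and note that $U_+(z_+)=U_+(1)$, while $U_+>U_+(1)$ on $(z_+,1)$. Finally, we set
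\[
D(w)=U_+(w)-U_-(w)=U_{1-a_-}(w)-U_{1-a_+}(w)=(a_+-a_-)\Big(\frac{w^2}2-\frac{w^3}3\Big).
\]
On $[0,1]$ this function is strictly increasing, and $D(w)\asymp w^2$.

\begin{lemma}\label{time}
Let $w$ solve \eqref{aut} on $[0,T]$ with level $|h|\le\eta$. Suppose that $w'$ vanishes $m$ times, and put $\Lambda=\log(\max w/\min w)$. Then
\[
T\le C(m+1)(1+\Lambda).
\]
If $|w'|\le w$ on $[0,T]$, then also $T\ge\Lambda$.
\end{lemma}

\begin{proof}
The last claim follows from $|(\log w)'|\le1$. For the first, we split $[0,T]$ into at most $m+1$ intervals of monotonicity and reverse time if needed. So it suffices to treat an increasing $w$, starting from a value $w_0$.

Fix $\rho,\mu>0$ such that $U_b'(w)\ge\mu^2w$ on $[0,\rho]$. While $w\le\rho$ we have $(w')^2\ge\mu^2(w^2-w_0^2)$. Hence a value $w_1\le\rho$ is reached within time
\begin{equation}\label{log}
\int_{w_0}^{w_1}\frac{dw}{\mu\sqrt{w^2-w_0^2}}\le\frac1\mu\log\frac{2w_1}{w_0}.
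\end{equation}
The time spent in $\{w\ge\rho\}$ is at most $C$. Indeed, if $b>1/2$, then $w'\ge c$ there. If $b<1/2$, fix $\beta\in(b,z(b))$. Then $w'\ge c$ for $\rho\le w\le\beta$. For $w\ge\beta$ we have $0\le w'\le C$ and $w''\le-c$, because $w$ stays away from $1$.
\end{proof}

\section{Preliminary lemmas}\label{s3}

Put $x(t)=u(\epsilon t)$ and $y=x'$. Then \eqref{eq} becomes
\[
x''=x(1-x)(\alpha_k-x)
\]
on consecutive intervals of length $L_k=(s_{k+1}-s_k)/\epsilon$, where $\alpha_k=a_-$ for even $k$ and $\alpha_k=a_+$ for odd $k$.

\subsection{Switching points}

To each index $k$ we shall assign a \emph{saddle} $\sigma_k\in\{0,1\}$. On the $k$-th interval, $w=|x-\sigma_k|$ solves \eqref{aut} with $b=|\alpha_k-\sigma_k|$. We call $k$ \emph{inner} if $b<1/2$ and \emph{outer} if $b>1/2$:
\[
\begin{array}{c|cc}
&\sigma_k=0&\sigma_k=1\\\hline
k\text{ even}&\text{inner}&\text{outer}\\
k\text{ odd}&\text{outer}&\text{inner}
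\end{array}
\]
We also assign a level $h_k$, with $|h_k|\le\eta$ and with $h_k>0$ if $k$ is outer. Let $\Gamma_k$ be the corresponding level curve in the $(x,y)$-plane.

\begin{lemma}\label{switch}
In each of the following cases, $\Gamma_{k-1}\cap\Gamma_k$ consists of two points $(\xi,\pm y)$, with $y>0$, which depend continuously on the two levels.
\begin{itemize}
\item[(a)] Both indices are outer, or both are inner and \eqref{L} holds. Then $c\le\xi\le1-c$, and we call the points \emph{far}.
\item[(b)] One index is outer, with level $h$, and the other is inner, with level $h'\le\eta h$. Then the two saddles coincide and $D(|\xi-\sigma_k|)=h-h'$. We call the points \emph{near}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h$ be the level of the even index and $h'$ that of the odd one. By \eqref{sym}, the two curves are
\begin{align*}
\tfrac12y^2&=U_-(x)-U_-(1)-h,& \tfrac12y^2&=U_+(x)-h' &&\text{(outer case)},\\
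\tfrac12y^2&=U_-(x)-h,& \tfrac12y^2&=U_+(x)-U_+(1)-h' &&\text{(inner case)}.
\end{align*}
Subtracting gives $D(\xi)=-U_-(1)+h'-h$ and $D(\xi)=U_+(1)+h'-h$, respectively. Since $U_-(1)<0<U_+(1)$, both $-U_-(1)$ and $U_+(1)$ lie strictly between $D(0)$ and $D(1)$. So $\xi$ exists, is unique and continuous, and stays away from $0$ and $1$.

By continuity, it remains to check that $y^2>0$ when $h=h'=0$. In the outer case, $y^2/2=U_+(\xi)>0$. In the inner case, \eqref{L} gives $D(z_-)=U_+(z_-)>U_+(1)=D(\xi)$. Hence $\xi<z_-$ and $y^2/2=U_-(\xi)>0$.

(b) Let $b$ be the parameter of the inner index. The curves are $\frac12y^2=U_b(w)+D(w)-h$ and $\frac12y^2=U_b(w)-h'$. So $D(w)=h-h'\in(0,2\eta]$, which determines a small $w>0$. There $U_b(w)\ge c(h-h')\ge c(1-\eta)h>\eta h\ge h'$, that is, $y^2>0$.
\end{proof}

\subsection{Gluing of arcs}

A \emph{chain} consists of points $P_k\in\Gamma_{k-1}\cap\Gamma_k$, $k\in\Z$, as in Lemma \ref{switch}, and of arcs $\gamma_k$ running along $\Gamma_k$ from $P_k$ to $P_{k+1}$ in the direction of the flow. An arc may go round a closed orbit several times. Let $m_k$ be the number of times $\gamma_k$ crosses the $x$-axis, let $T_k$ be the time it takes, and let $\Lambda_k=\log(\max w/\min w)$ along it.

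If $T_k=L_k$ for every $k$, the arcs fit together into a solution of \eqref{eq} on $\R$, with $0<u<1$. Its derivative has exactly $m_k$ zeros in $[s_k,s_{k+1}]$, all of them interior.

\begin{definition}
Given $\mathcal S\subset\Z$ and $r\in[\log(1/\eta),\infty)^\Z$, put
\[
\lambda_k=r_k\quad(k\notin\mathcal S),\qquad \lambda_k=r_{k-1}+r_k+r_{k+1}\quad(k\in\mathcal S).
\]
A family of chains indexed by $r$ is \emph{admissible} if:
\begin{itemize}
\item[-] $\sigma_k$, $m_k$ and the half-plane containing $P_k$ do not depend on $r$, and each $h_k$ is a continuous function of finitely many $r_j$;
\item[-] $|w'|\le w$ on every arc, and $\Lambda_k=\lambda_k/2+O(1)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{glue}
There is $\kappa=\kappa(a_\pm)$ with the following property. Take an admissible family and integers $\nu_k\ge1$ with $m_k\le2\nu_k$. Assume that
\[
L_k\ge\kappa\nu_k\quad(k\in\Z),\qquad L_k\ge\kappa\nu_k(L_{k-1}+L_{k+1})\quad(k\in\mathcal S).
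\]
Then some chain of the family has $T_k=L_k$ for all $k$. If $(L_k)$ is $N$-periodic and the family commutes with the shift of indices by $N$, this chain can be taken $N$-periodic.
\end{proposition}

\begin{proof}
The endpoints of $\gamma_k$ vary continuously and lie off the $x$-axis, and its $m_k$ crossings of the axis are transversal. By continuous dependence on initial data, $T_k$ is therefore a continuous function of finitely many $r_j$.

Choose $R\ge\max\{1,\log(1/\eta)\}$ so large that $r_k/4\le\Lambda_k\le\lambda_k-1$ on $[R,\infty)^\Z$. On this set, Lemma \ref{time} gives
\[
r_k/4\le T_k\le C_0\,\nu_k\lambda_k
\]
for some $C_0\ge1$. Let $\kappa=5C_0R$, so that $L_k\ge R$, and consider the box $\prod_k[R,4L_k]$.

If $r_k=4L_k$, then $T_k\ge L_k$. If $r_k=R$, then $\lambda_k=R$ for $k\notin\mathcal S$, and $\lambda_k\le5(L_{k-1}+L_{k+1})$ for $k\in\mathcal S$. In both cases $T_k\le L_k$. We conclude by applying Theorem \ref{PM} to the functions $T_k-L_k$.
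\end{proof}

\subsection{Monotone tails}

The next lemma is needed only for heteroclinic and homoclinic solutions.

\begin{lemma}\label{tail}
Assign the same saddle $\sigma$ to all $k\le i$, so that these indices are alternately inner and outer. Put
\[
h_k=\pm\exp\big(-(r_k+\dots+r_i)\big),
\]
with the plus sign for outer $k$ and the minus sign for inner $k$. Let $P_{i+1}$ be a far point at which $w=|x-\sigma|$ is increasing. Then there are points $P_k$ and arcs $\gamma_k$, for $k\le i$, with
\[
m_k=0,\qquad 0<w'\le w,\qquad \Lambda_k=r_k/2+O(1),
\]
and $w\to0$ along $\gamma_k$ as $k\to-\infty$. If $i$ is inner, one may instead take a far point $P_{i+1}$ at which $w$ is decreasing. The only change is that $m_i=1$ and $|w'|\le w$ on $\gamma_i$.
\end{lemma}

\begin{proof}
For $k\le i$, Lemma \ref{switch}(b) gives a near point $P_k$ with $w'>0$. Its coordinate $w_k$ satisfies $D(w_k)=|h_{k-1}|+|h_k|$. Since $|h_{k-1}|\le\eta|h_k|$, the $w_k$ increase with $k$, and $w_k\asymp|h_k|^{1/2}\to0$ as $k\to-\infty$. Also $w_i<w_{i+1}\asymp1$. So consecutive points are joined by monotone arcs, and $\Lambda_k=\log(w_{k+1}/w_k)=r_k/2+O(1)$.

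On outer arcs $w'\le w$ by \eqref{speed}. On inner arcs $|h_k|\le D(w_k)\le D(w)$, whence
\[
\tfrac12(w')^2\le U_b(w)+D(w)=U_{b+a_+-a_-}(w)\le\tfrac12w^2 .
\]
For the last assertion, prolong $\gamma_i$ through its turning point near $z(b)$, up to the mirror image of its endpoint. The estimates are unaffected.
\end{proof}

We call this half of a chain a \emph{left tail}. Reversing time gives \emph{right tails}, indexed by $k\ge i$. Along a tail, $(x,y)\to(\sigma,0)$.

\section{Main results}\label{s4}

Let $J_k=[s_k,s_{k+1}]$ and, as in \cite{BDP}, let
\[
I_j^+=J_{6j-5},\qquad I_j^-=J_{6j-2}.
\]
Following \cite[Remark 3.2]{BDP}, a solution \emph{makes $n$ turns} in $J_k$ if $u'$ has exactly $2n$ zeros there. For the solutions we construct, these zeros are interior, and each is a clockwise crossing of the axis as seen from $(\alpha_k,0)$. So the winding number of $(u,u')$ about $(\alpha_k,0)$ lies in $(n-\frac12,n+\frac12)$, as that remark also requires.

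Given numbers of turns $n_j^\pm$, we put $\nu_{6j-5}=n_j^+$, $\nu_{6j-2}=n_j^-$, and $\nu_k=1$ for all other $k$. With $\kappa$ as in Proposition \ref{glue}, we define
\[
\epsilon^*(M)=\frac{\delta}{\kappa M}
\]
and introduce the spacing condition
\begin{equation}\label{S}
|J_k|\ge\kappa\nu_k\big(|J_{k-1}|+|J_{k+1}|\big)\quad\text{whenever turns are prescribed in }J_k. \tag{S}
\end{equation}

The first two theorems give existence.

\begin{theorem}\label{chaos}
Let $M\ge1$, $0<\epsilon<\epsilon^*(M)$, and $n_j^\pm\in\{1,\dots,M\}$ for $j\in\Z$. Assume \eqref{L} or \eqref{S}. Then \eqref{eq} has a solution $u:\R\to(0,1)$ which makes $n_j^\pm$ turns in $I_j^\pm$ for every $j$. If $(s_{k+1}-s_k)$ is $6$-periodic and $(n_j^+,n_j^-)$ is $\ell$-periodic, then $u$ can be taken periodic with period $\ell(s_6-s_0)$.
\end{theorem}

\begin{theorem}\label{conn}
Let $M\ge1$, $0<\epsilon<\epsilon^*(M)$, $K\ge0$, and $n_j^\pm\in\{1,\dots,M\}$ for $1\le j\le K$. Assume \eqref{L} or \eqref{S}; the latter is void if $K=0$. Then \eqref{eq} has two solutions $\R\to(0,1)$ which make $n_j^\pm$ turns in $I_j^\pm$ for $1\le j\le K$, are monotone on $(-\infty,s_0]$, and satisfy $(u,u')\to(0,0)$ at $-\infty$. Moreover:
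\begin{enumerate}
\item the first is monotone on $[s_{6K},+\infty)$, and $(u,u')\to(1,0)$ at $+\infty$;
\item the second has exactly one critical point in $(s_{6K},s_{6K+1})$, is monotone on $[s_{6K+1},+\infty)$, and $(u,u')\to(0,0)$ at $+\infty$.
\end{enumerate}
\end{theorem}

The third shows that the hypothesis ``\eqref{L} or \eqref{S}'' cannot be removed.

\begin{theorem}\label{nec}
Assume $z_-\le z_+$. There are $\theta,C>0$, depending only on $a_\pm$ and with $\theta=1$ if $z_-<z_+$, such that the following holds for every $\epsilon>0$. If $u:[s_{k-1},s_{k+2}]\to(0,1)$ solves \eqref{eq} and $u'$ has exactly $m$ zeros in $J_k$, where $2\le m<\infty$, then
\begin{equation}\label{bound}
|J_k|\ge\theta\,\frac{m-1}2\,\Big(\max\{|J_{k-1}|,|J_{k+1}|\}-C\epsilon\Big).
\end{equation}
\end{theorem}

In particular, when \eqref{L} fails and $\epsilon\le\delta/(2C)$, condition \eqref{S} with $\theta/8$ in place of $\kappa$ is necessary for the conclusions of Theorems \ref{chaos} and \ref{conn}.

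\begin{corollary}\label{iff}
If \eqref{L} holds, Theorems 4.2, 4.3 and 4.4 of \cite{BDP} are true as stated. If \eqref{L} fails, each of them is false already for $s_k=k$; when $z_-<z_+$, this happens with $M=2$.
\end{corollary}

\subsection{Proof of the main results}

In Theorems \ref{chaos} and \ref{conn} we have $L_k\ge\delta/\epsilon>\kappa M\ge\kappa\nu_k$. By Proposition \ref{glue}, it is therefore enough to exhibit an admissible family with the required shape. We shall take $\mathcal S=\emptyset$ under \eqref{L}. Under \eqref{S}, $\mathcal S$ will be the set of indices where turns are prescribed.

\begin{proof}[Proof of Theorem \ref{chaos}]
\emph{Assume \eqref{L}.} Make every index inner, put $h_k=\exp(-r_k)$, and let $P_k$ be the far point in the upper half-plane. The orbit $\Gamma_k$ is closed. Let $\gamma_k$ be the arc on it from $P_k$ to $P_{k+1}$ which crosses the axis $2\nu_k$ times. It passes through both turning points, so $\min w=p(h_k)\asymp\sqrt{h_k}$ and $\max w\asymp1$. Hence $\Lambda_k=r_k/2+O(1)$. By \eqref{speed}, the family is admissible.

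\emph{Assume \eqref{S}.} Put $\mathcal S=3\Z+1$ and $h_k=\exp(-\lambda_k)$, and use the following itinerary:
\[
\begin{array}{c|cccccc}
k \bmod 6&0&1&2&3&4&5\\\hline
\sigma_k&1&1&1&0&0&0\\
\text{type}&\text{outer}&\text{inner}&\text{outer}&\text{outer}&\text{inner}&\text{outer}\\
P_k&\text{far}&\text{near}&\text{near}&\text{far}&\text{near}&\text{near}\\
\text{sign of $y$ at }P_k&+&+&+&-&-&-\\
m_k&0&2\nu_k&1&0&2\nu_k&1
\end{array}
\]
The points exist by Lemma \ref{switch}, since $h_k\le\eta h_{k\pm1}$ for $k\in\mathcal S$. At each $P_k$ the motion is directed towards $\sigma_k$. The arcs are as follows.
\begin{itemize}
\item[-] For $k\equiv0\pmod3$, $\gamma_k$ is the monotone arc from $P_k$ to $P_{k+1}$. At $P_{k+1}$ we have $D(w)=h_k-h_{k+1}\asymp h_k$.
\item[-] For $k\equiv1\pmod3$, $\gamma_k$ runs on a closed orbit with $2\nu_k$ crossings, as above.
\item[-] For $k\equiv2\pmod3$, $\gamma_k$ goes from $P_k$ to the turning point $w=p(h_k)$, and then out to $P_{k+1}$.
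\end{itemize}
In all three cases $\min w\asymp\sqrt{h_k}$ and $\max w\asymp1$. So $\Lambda_k=\lambda_k/2+O(1)$, and by \eqref{speed} the family is admissible.

For periodic data, both families commute with the shift by $N=6\ell$. A $6\ell$-periodic chain gives a solution of period $s_{6\ell}-s_0=\ell(s_6-s_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
We keep a finite part of the families just built and attach the tails of Lemma \ref{tail}. Each junction is between two inner or two outer indices, so it is a far point.

\emph{Assume \eqref{L} and $K\ge1$.} For $k\le0$ take a left tail with saddle $0$. For the heteroclinic solution, use the closed orbits for $1\le k\le6K-2$, and a right tail with saddle $1$ for $k\ge6K-1$. For the homoclinic solution, use the closed orbits for $1\le k\le6K-1$, and a right tail with saddle $0$ for $k\ge6K$. All junctions are between inner indices, and we take them in the upper half-plane. The last tail is thus of the second kind described in Lemma \ref{tail}, and $m_{6K}=1$.

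\emph{Assume \eqref{S}}, which covers $K=0$. For $k\le-1$ take a left tail with saddle $0$, and for $0\le k\le6K-1$ follow the table. For the heteroclinic solution, take a right tail with saddle $1$ for $k\ge6K$. For the homoclinic solution, put $\sigma_{6K}=1$ and $h_{6K}=\exp(-r_{6K})$. Let $\gamma_{6K}$ go from $P_{6K}$, through the turning point $w=p(h_{6K})$, to the far point $P_{6K+1}$ in the lower half-plane. Then $m_{6K}=1$ and $\Lambda_{6K}=r_{6K}/2+O(1)$. Finish with a right tail with saddle $0$ for $k\ge6K+1$. Here all junctions are between outer indices, and $P_0$, $P_{6K}$ lie in the upper half-plane.

These four families are admissible, and Lemma \ref{tail} gives the monotonicity and the limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
The substitution $u\mapsto1-u$ replaces $(a_-,a_+)$ by $(1-a_+,1-a_-)$ and preserves $z_+-z_-$. So we may assume that $k$ is even.

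\emph{The oscillation.} On the $k$-th interval, $\frac12y^2=U_-(x)-h$ for some $h$. Two consecutive zeros of $y$ give values $p<q$ with $U_-(p)=U_-(q)=h$. Hence $0<p<a_-<q<z_-$, $h\asymp p^2$, and $x$ oscillates between $p$ and $q$. By \eqref{speed}, each of the $m-1$ passages between them takes time at least
\[
H=\frac1{\sqrt{a_-}}\log\frac{a_-}p>0 .
\]
Thus
\begin{equation}\label{low}
L_k\ge(m-1)H .
\end{equation}

\emph{An adjacent interval.} Let $L$ be its length, and let $\xi\in[p,q]$ be the value of $x$ at the common endpoint. On this interval,
\[
\tfrac12y^2=U_+(x)-h',\qquad h<h'=h+D(\xi)\le U_+(\xi).
\]
Now $\xi<z_-\le z_+$, the function $U_+$ is strictly increasing on $[0,z_+]$, and $U_+'(z_+)>0$. Therefore
\begin{equation}\label{gap}
d:=U_+(1)-h'\ge U_+(z_+)-U_+(\xi)\ge c\,(z_+-\xi)>0 .
\end{equation}
So this orbit is not closed: it comes from $x=1$, turns once at some $p'\le\xi$, and returns to $x=1$. Moreover $p'\ge cp$, because $(p')^2/2\ge h'>h$. Since $x$ stays in $(0,1)$, the length $L$ is at most twice the time needed to go from $p'$ to $1$.

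Fix $\beta\in(z_+,a_+)$, and fix $\rho\in(0,\beta)$ such that $U_+'(x)\ge a_-x$ on $[0,\rho]$. We split the journey from $p'$ to $1$ into three parts.
\begin{itemize}
\item[-] The time spent in $\{x\le\rho\}$ is at most $H+C$, by \eqref{log} with $\mu=\sqrt{a_-}$.
\item[-] The time spent in $\{\rho\le x\le\beta\}$ is at most $C$, since $x''\ge c$ and $0\le y\le1$ there.
\item[-] In $\{x\ge\beta\}$, \eqref{sym} gives $\frac12y^2=U_{1-a_+}(1-x)+d\ge c(1-x)^2+d$. So the time spent there is at most $C(1+\log(1/d))$.
\end{itemize}
If $z_-<z_+$, then $d\ge c$ by \eqref{gap}, and so $L\le2H+C$. If $z_-=z_+$, then \eqref{gap}, $U_-(z_-)=0$ and $|U_-'|\le1$ give $d\ge c\,U_-(\xi)\ge ch\ge cp^2$, and so $L\le C(1+H)$.

In both cases $L\le2H/\theta+C$, with $\theta$ as in the statement. Combining this with \eqref{low} and multiplying by $\epsilon$ gives \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
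Under \eqref{L}, Theorems \ref{chaos} and \ref{conn} are the statements in question. If \eqref{L} fails and $s_k=k$, then $M$ turns in one interval force $1\ge\theta(M-\frac12)(1-C\epsilon)$, by \eqref{bound}. This is impossible for small $\epsilon$ as soon as $\theta(M-\frac12)>1$.
\end{proof}

\begin{remark}
We have $U_b(1/2)=(16b-5)/192$. So, if $a_+=1-a_-$, condition \eqref{L} holds exactly when $a_->5/16$. The pair $a_-=0.3$, $a_+=0.7$, drawn in \cite[Figure 4]{BDP}, has $z_-<1/2<z_+$ and gives the counterexample announced in the Introduction. Defining turns by the winding number alone would not help: a winding number above $5/2$ gives $m\ge5$, which \eqref{bound} also excludes.
\end{remark}

\begin{remark}
The gap in \cite{BDP} is a dependence between constants. In the proof of Proposition 3.1 there, the point $q_+$ is chosen after the transit time $T_1$, and it tends to $1$ as $T_1\to\infty$. The threshold $T_2^*$ is a multiple of the period of the orbit through $(q_+,0)$, so it grows with $T_1$. The definition of $\epsilon^*(M)$ then treats $T_2^*$ as independent of $T_1$, although $T_1$ is at least $\delta/\epsilon$. Condition \eqref{S} accounts for this dependence.
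\end{remark}

\begin{remark}
Under \eqref{L}, the proof of Theorem \ref{chaos} gives more than is stated. The number of turns can be prescribed in \emph{every} interval $J_k$, and may be any integer between $1$ and $|J_k|/(\kappa\epsilon)$.
\end{remark}

\section{Appendix: the Poincar\'e--Miranda theorem}

We use the following well-known form of Miranda's theorem \cite{Mi}; compare \cite[Lemma 13]{BT}. We derive it from the Schauder--Tychonoff theorem \cite{Ty}: a continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.

\begin{theorem}\label{PM}
Let $Q=\prod_{k\in\Z}[A_k,B_k]$, with the product topology. Let $g_k:Q\to\R$ be continuous, with $g_k\le0$ where $r_k=A_k$ and $g_k\ge0$ where $r_k=B_k$. Then the $g_k$ have a common zero. If $(A_k)$ and $(B_k)$ are $N$-periodic and $g_{k+N}(r)=g_k\big((r_{j+N})_j\big)$ for all $k$ and $r$, then there is an $N$-periodic common zero.
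\end{theorem}

\begin{proof}
Let $\Phi_k(r)$ be the point of $[A_k,B_k]$ nearest to $r_k-g_k(r)$. The map $\Phi=(\Phi_k)$ is continuous from the compact convex set $Q\subset\R^\Z$ to itself, so it has a fixed point $r$. There, $g_k(r)>0$ would force $r_k=A_k$, and $g_k(r)<0$ would force $r_k=B_k$. Both are excluded by hypothesis. In the periodic case, restrict $\Phi$ to the $N$-periodic sequences in $Q$, which form an invariant compact convex set.
\end{proof}

\end{document}
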